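# Higher localization on spherical varieties

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the higher localizations of a Harish-Chandra module on a smooth spherical variety are regular holonomic $\mathcal D$-modules. The variety need not be affine or homogeneous, and the subgroups involved need not be reductive. This answers a question of W.-W. Li. We also bound the degrees in which the localizations occur and compute their total characteristic cycle. This gives a formula for the Euler characteristic of Lie algebra homology with respect to an arbitrary spherical subgroup.

## Introduction

A basic way to study a representation of a reductive group is to look at its invariant functionals for a large subgroup. Let $G$ be a connected complex reductive group with Lie algebra $\mathfrak g$, and let $H$ and $K$ be algebraic subgroups. If $V$ is a $(\mathfrak g,K)$-module, the algebraic form of this problem is to understand the coinvariants $V/\mathfrak hV$ and the higher homology spaces $H_i(\mathfrak h,V)$. The natural hypothesis is that $H$ and $K$ are *spherical*, i.e., that each has an open orbit on the flag variety. Symmetric subgroups are spherical, and so are maximal unipotent subgroups.

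It is useful to let $H$ vary in its conjugacy class. The enveloping algebra $\mathcal U(\mathfrak g)$ maps to the sheaf $\mathcal D_X$ of differential operators on $X=G/H$. The fibers of $\mathcal D_X\otimes_{\mathcal U(\mathfrak g)}V$ are the coinvariants for the conjugates of $\mathfrak h$. For the flag variety this is the localization of Beilinson and Bernstein [BB1]. For symmetric spaces, Ginzburg [G] proved that modules of this kind have regular singularities, and Li [L1] extended this to spherical homogeneous spaces. Holonomicity in the spherical setting was established by Aizenbud, Gourevitch and Minchenko [AGM].

Localization on $X$ is not exact, and the higher homology is governed by its left derived functors. Li [L2] constructed these *higher localizations* in the equivariant derived category, and proved that they are regular holonomic when $H$ and $K$ are spherical and reductive. Reductivity enters twice. It supplies projective resolutions. It also makes $X$ affine, so that Knop's theory of invariant differential operators can be used to control the center of $\mathcal U(\mathfrak g)$ on the higher localizations.

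Li left open the extension to non-reductive subgroups. He also pointed out two further difficulties: his formalism does not readily allow coefficients of dimension greater than one, and his local index formula requires characteristic cycles, which he does not compute. We deal with all three points, allowing as coefficients any finite-dimensional algebraic representation of $H$. The finite-dimensionality of the homology is not new; it is contained, with uniform bounds, in the work of Kitagawa [Ki].

In §1 we define localization by an explicit formula involving the standard complex of $\mathfrak g$. The formula gives an equivariant complex in the sense of Beilinson and Ginzburg, with no assumption on $K$ or $X$. This use of the standard complex goes back to Duflo and Vergne [DV], and was developed for equivariant derived categories by Bernstein and Lunts [BL] and Pandžić [P].

§2 contains the regularity theorem, 2.3.2. We apply the same formula to the trivial module, with $G$ in place of $K$, on the product of $X$ and the flag variety. The result is an equivariant complex on a variety with finitely many orbits, so it is regular holonomic. Localization on $X$ is the integral transform with this kernel. The flag variety plays a similar role in [G]. The argument works on every smooth spherical variety, and we show that neither sphericity assumption can be dropped.

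In §3 we compute the alternating sum of the characteristic cycles of the higher localizations. It vanishes unless both $X$ and $V$ have the largest possible dimension, and in that case it is the pullback of the associated cycle of $V$ under the moment map (3.2.1). We then prove a vanishing theorem (3.3.1) and deduce the formula for the Euler characteristic (3.4.1).

## 1. Weak modules and localization

### 1.1. Weakly equivariant $\mathcal D$-modules

All varieties are complex and quasiprojective, and $\mathcal D$-modules are algebraic and quasicoherent. We write $\mathcal U=\mathcal U(\mathfrak g)$, denote its center by $\mathcal Z$, and fix a Borel subgroup $B$ of $G$.

An irreducible $G$-variety is *spherical* if it has an open $B$-orbit. It then has finitely many $B$-orbits [Br], [Vi]. A subgroup $K$ is spherical if $G/K$ is. A *Harish-Chandra module* is a $(\mathfrak g,K)$-module which is finitely generated over $\mathcal U$ and annihilated by an ideal of finite codimension in $\mathcal Z$.

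We will need twisted differential operators; see [BB2]. Let $T$ be a torus and $\pi:\tilde Z\to Z$ a $T$-torsor of smooth varieties. Assume that $G$ acts on $\tilde Z$, commuting with $T$. Each $\lambda\in\mathfrak t^*$ defines a $G$-equivariant sheaf of algebras $\mathcal D_\lambda$ on $Z$, together with a homomorphism $\alpha:\mathcal U\to\Gamma(Z,\mathcal D_\lambda)$. We have $\mathcal D_0=\mathcal D_Z$.

Let $\mathcal D$ be one of these sheaves. A *weak $(\mathcal D,K)$-module* is a $\mathcal D$-module $\mathcal W$ with a $K$-equivariant structure as an $\mathcal O$-module, such that the action of $\mathcal D$ is $K$-equivariant. If $\nu$ denotes the differential of the $K$-action, then
$$
\omega(\xi)=\nu(\xi)-\alpha(\xi),\qquad \xi\in\mathfrak k,
$$
is a representation of $\mathfrak k$ by $\mathcal D$-linear endomorphisms of $\mathcal W$. We call $\mathcal W$ *equivariant* if $\omega=0$.

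We use two standard properties of the twists.

(T1) The functor $\pi^*$ identifies $\mathcal D_\lambda$-modules with the weak $(\mathcal D_{\tilde Z},T)$-modules on which $\omega$ is a fixed scalar character of $\mathfrak t$, determined by $\lambda$. It preserves coherence and $K$-equivariance.

(T2) The tensor product over $\mathcal O_Z$ of a $\mathcal D_\lambda$-module and a $\mathcal D_{\lambda'}$-module is a $\mathcal D_{\lambda+\lambda'}$-module, compatibly with $\pi^*$.

A $\mathcal D_\lambda$-module $\mathcal M$ is called regular holonomic if $\pi^*\mathcal M$ is.

**1.1.1. Example.** Let $\mathcal E$ be a $G$-equivariant vector bundle. Then $\mathcal D_{\mathcal E}=\mathcal D\otimes_{\mathcal O}\mathcal E$ is a coherent weak $(\mathcal D,G)$-module, and
$$
\omega(\xi)(d\otimes e)=-d\,\alpha(\xi)\otimes e+d\otimes\nu(\xi)e,\qquad \xi\in\mathfrak g.
$$

An *equivariant complex* is a complex of weak $(\mathcal D,K)$-modules with $\mathcal D$-linear maps $i_\xi$ of degree $-1$. These are required to depend linearly and $K$-equivariantly on $\xi\in\mathfrak k$, to anticommute, and to satisfy
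$$
di_\xi+i_\xi d=\omega(\xi).
$$
In particular, the cohomology modules of an equivariant complex are equivariant. Equivariant $(\mathfrak g,K)$-complexes are defined in the same way, with $\mathcal U$ in place of $\mathcal D$; see [BL] and [P, §2].

### 1.2. The standard complex

For a $\mathfrak g$-module $W$, let $C(W)=\bigwedge\mathfrak g\otimes W$ be the standard homology complex, with $\bigwedge^j\mathfrak g$ in degree $-j$. Its differential is
$$
\begin{aligned}
\partial(\xi_1\wedge\dots\wedge\xi_j\otimes w)={}&\sum_a(-1)^a\,\xi_1\wedge\dots\hat\xi_a\dots\wedge\xi_j\otimes\xi_aw\\
&+\sum_{a<b}(-1)^{a+b}[\xi_a,\xi_b]\wedge\xi_1\wedge\dots\hat\xi_a\dots\hat\xi_b\dots\wedge\xi_j\otimes w .
\end{aligned}
$$
Let $e_\xi$ be exterior multiplication by $\xi$, and let $\theta(\xi)$ be the tensor product action of $\xi$ on $\bigwedge\mathfrak g\otimes W$. Cartan's formula reads
$$
\partial e_\xi+e_\xi\partial=-\theta(\xi).
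$$

Now let $\mathcal W$ be a weak $(\mathcal D,G)$-module, regarded as a $\mathfrak g$-module through $\omega$. For a $\mathfrak g$-module $V$ we define
$$
\operatorname{Loc}_{\mathcal W}(V)=C(\mathcal W\otimes V),\qquad L_i^{\mathcal W}(V)=H^{-i}(\operatorname{Loc}_{\mathcal W}(V)).
$$
Since $\omega$ is $\mathcal D$-linear, $\operatorname{Loc}_{\mathcal W}(V)$ is a complex of $\mathcal D$-modules. It represents $\mathcal W\otimes^L_{\mathcal U}V$, where the right action on $\mathcal W$ is $w\xi=-\omega(\xi)w$. For a complex $V$ we take the total complex.

On a smooth $G$-variety $X$ we write $\operatorname{Loc}_{\mathcal E}$ and $L_i^{\mathcal E}$ if $\mathcal W=\mathcal D_X\otimes_{\mathcal O}\mathcal E$, and $L_i^X$ if $\mathcal W=\mathcal D_X$. Thus
$$
L_i^X(V)=\operatorname{Tor}_i^{\mathcal U}(\mathcal D_X,V).
$$
These are the higher localizations of [L2].

**1.2.1. Proposition.** *Let $K$ be any algebraic subgroup of $G$, and let $V$ be an equivariant $(\mathfrak g,K)$-complex. Then $\operatorname{Loc}_{\mathcal W}(V)$ is an equivariant complex. The functor $\operatorname{Loc}_{\mathcal W}$ preserves acyclicity, and hence passes to the equivariant derived categories. In particular, if $V$ is a $(\mathfrak g,K)$-module, then every $L_i^{\mathcal W}(V)$ is $K$-equivariant.*

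*Proof.* Let $K$ act diagonally on $\bigwedge\mathfrak g\otimes\mathcal W\otimes V$. Since $\mathcal D$ acts only on $\mathcal W$, the action $\omega$ on this weak module is $\theta+\omega_V$. Using the usual sign rule, put
$$
i_\xi=-e_\xi+i_\xi^V .
$$
These maps are $\mathcal D$-linear, depend equivariantly on $\xi$, and anticommute.

The map $e_\xi$ anticommutes with $d_V$. The map $i_\xi^V$ is $\mathfrak g$-linear, so it anticommutes with $\partial$. Cartan's formula therefore gives
$$
(\partial+d_V)i_\xi+i_\xi(\partial+d_V)=\theta(\xi)+\omega_V(\xi),
$$
as required.

Finally, $\operatorname{Loc}_{\mathcal W}(V)$ has a finite filtration by exterior degree, with graded pieces $\bigwedge^j\mathfrak g\otimes\mathcal W\otimes V$. These are acyclic if $V$ is. $\square$

### 1.3. Fibers

Let $X$ be a smooth $G$-variety, and let $x$ be a point whose orbit is open. Denote its stabilizer by $H$, and let $F=\mathcal E_x$. Every finite-dimensional algebraic $H$-module occurs as such a fiber on $G/H$.

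**1.3.1. Lemma.** *The cohomology of $\mathbb C_x\otimes^L_{\mathcal O}\operatorname{Loc}_{\mathcal E}(V)$ in degree $-i$ is $H_i(\mathfrak h,F\otimes V)$.*

*Proof.* The terms of $\operatorname{Loc}_{\mathcal E}(V)$ are flat over $\mathcal O$. So the derived fiber is $C(W\otimes V)$, where $W=\mathbb C_x\otimes_{\mathcal O}\mathcal D_{\mathcal E}$.

If $\xi\in\mathfrak h$, the vector field $\alpha(\xi)$ vanishes at $x$. Hence $\omega(\xi)$ preserves $F\subset W$ and acts on it by $\nu(\xi)$. We get a filtered map $\mathcal U\otimes_{\mathcal U(\mathfrak h)}F\to W$. Up to signs, the associated graded map is
$$
S(\mathfrak g/\mathfrak h)\otimes F\longrightarrow S(T_xX)\otimes F,
$$
which is an isomorphism. Thus $W\otimes V$ is induced from the $\mathfrak h$-module $F\otimes V$, and Shapiro's lemma finishes the proof. $\square$

## 2. Regularity

### 2.1. Equivariance and regularity

We write $f^*$ and $f_+$ for the derived inverse and direct images of $\mathcal D$-modules. A bounded complex is called regular holonomic if its cohomology modules are. We use the following facts from [HTT, §6.1].

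Regular holonomic complexes form a triangulated category. It is stable under $f^*$, $f_+$, derived tensor products over $\mathcal O$, and direct summands. A holonomic complex is regular if and only if its inverse image under every morphism from a smooth curve is regular.

The next two lemmas are standard; compare [HTT, 11.6.1]. We include the proofs because we need the twisted case.

**2.1.1. Lemma.** *Let $f:Z'\to Z$ be a surjective morphism of smooth varieties, and let $\mathcal N$ be a holonomic complex on $Z$. If $f^*\mathcal N$ is regular, so is $\mathcal N$.*

*Proof.* Let $c:C\to Z$ be a morphism from a smooth irreducible curve. There are a dense open subset $C_0\subset C$ and a finite étale cover $u:C'\to C_0$ such that $cu$ lifts to $Z'$. Then $u^*c^*\mathcal N$ is regular. The restriction of $c^*\mathcal N$ to $C_0$ is a direct summand of $u_+u^*c^*\mathcal N$, so it is regular too.

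The complex $c^*\mathcal N$ differs from the direct image of this restriction by a holonomic complex with finite support. Hence it is regular. $\square$

**2.1.2. Lemma.** *In the setting of 1.1, assume that $K$ has finitely many orbits on $Z$. Then every coherent $K$-equivariant $\mathcal D_\lambda$-module $\mathcal M$ is regular holonomic.*

*Proof.* The group $A=K^\circ\times T$ has finitely many orbits on $\tilde Z$. By (T1), $\mathcal N=\pi^*\mathcal M$ is a coherent weak $(\mathcal D_{\tilde Z},A)$-module on which $\omega$ is a scalar character $c$ of $\mathfrak a$ vanishing on $\mathfrak k$.

Choose an $A$-stable coherent $\mathcal O$-submodule generating $\mathcal N$. It defines an $A$-stable good filtration. For $\xi\in\mathfrak a$, the vector field $\alpha(\xi)$ acts as $\nu(\xi)-c(\xi)$, so it preserves each step of the filtration. Its symbol therefore annihilates $\operatorname{gr}\mathcal N$. The characteristic variety lies in the union of the conormal bundles of the orbits, and $\mathcal N$ is holonomic.

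Let $a:A\times\tilde Z\to\tilde Z$ be the action map. The condition $\omega=c$ says that the equivariant structure is an isomorphism of $\mathcal D$-modules
$$
a^*\mathcal N\cong\mathcal L\boxtimes\mathcal N .
$$
Here $\mathcal L$ is the inverse image of an invariant rank one connection on $T$. In coordinates on $T$, its connection form is $\sum c_j\,dt_j/t_j$, so it is regular.

Restrict this isomorphism to $A\times\{z\}$. We find that the inverse image of $\mathcal N$ under the orbit map of $z$ is $\mathcal L$ tensored with the derived fiber of $\mathcal N$ at $z$. This fiber has finite-dimensional cohomology, so the inverse image is regular. Finitely many orbit maps cover $\tilde Z$, and 2.1.1 applies. $\square$

### 2.2. The kernel

Let $P$ be a parabolic subgroup of $G$. Put $Y=G/P$, $\tilde Y=G/[P,P]$ and $T=P/[P,P]$. Let $X$ be a smooth $G$-variety, and denote the projections of $X\times Y$ to $X$ and $Y$ by $p$ and $q$.

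Fix $\lambda\in\mathfrak t^*$ and a coherent weak $(\mathcal D_X,G)$-module $\mathcal W$. The sheaf $\mathcal W\boxtimes\mathcal D_{-\lambda}$ is a coherent weak module over $\mathcal D_X\boxtimes\mathcal D_{-\lambda}$ for the diagonal action of $G$. We define
$$
\mathcal K=C(\mathcal W\boxtimes\mathcal D_{-\lambda}).
$$
In other words, $\mathcal K$ is a localization of the trivial module on $X\times Y$.

**2.2.1. Proposition.** *If $P$ has finitely many orbits on $X$, then $\mathcal K$ is regular holonomic.*

*Proof.* The complex $\mathcal K$ is bounded and has coherent terms. By 1.2.1, applied with $K=G$ and $V=\mathbb C$, its cohomology modules are $G$-equivariant. The $G$-orbits on $X\times Y$ correspond to the $P$-orbits on $X$, so we can apply 2.1.2. $\square$

Let $\mathcal M$ be a $\mathcal D_\lambda$-module on $Y$. By (T2), $\mathcal K\otimes_{\mathcal O}q^*\mathcal M$ is a complex of ordinary $\mathcal D$-modules on $X\times Y$. It equals the derived tensor product, since the terms of $\mathcal K$ are flat over $\mathcal O_Y$.

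Let $\Omega_Y$ be the canonical bundle, on which $\mathfrak g$ acts by Lie derivatives. We regard $R\Gamma(Y,\Omega_Y\otimes\mathcal M)$ as a complex of $\mathfrak g$-modules, by taking the Čech complex of a finite affine cover.

**2.2.2. Proposition.** *In the derived category of $\mathcal D_X$-modules,*
$$
p_+(\mathcal K\otimes_{\mathcal O}q^*\mathcal M)\cong\operatorname{Loc}_{\mathcal W}\bigl(R\Gamma(Y,\Omega_Y\otimes\mathcal M)\bigr).
$$

*Proof.* Recall that $p_+(-)=Rp_*(\Omega_Y\otimes^L_{\mathcal D_Y}-)$. We have
$$
\mathcal K\otimes_{\mathcal O}q^*\mathcal M=C(\mathcal W\boxtimes\mathcal I),\qquad \mathcal I=\mathcal D_{-\lambda}\otimes_{\mathcal O}\mathcal M .
$$
Here $\mathcal D_Y$ acts on $\mathcal I$ by the tensor product rule, while $\xi\in\mathfrak g$ acts by $d\otimes m\mapsto-d\,\alpha(\xi)\otimes m$.

The $\mathcal O$-linear map $m\mapsto1\otimes m$ extends to a map from the induced module $\mathcal D_Y\otimes_{\mathcal O}\mathcal M$ to $\mathcal I$. On the graded modules for the order filtration it is the identity, so it is an isomorphism. Consequently $\Omega_Y\otimes^L_{\mathcal D_Y}\mathcal I$ is concentrated in degree zero, and
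$$
\Omega_Y\otimes_{\mathcal O}\mathcal M\longrightarrow\Omega_Y\otimes_{\mathcal D_Y}\mathcal I,\qquad s\otimes m\longmapsto s\otimes(1\otimes m),
$$
is an isomorphism.

Let us check that it is $\mathfrak g$-linear. In $\mathcal I$ we have
$$
\alpha(\xi)\cdot(1\otimes m)=\alpha(\xi)\otimes1\cdot m+1\otimes\xi m .
$$
The right action of a vector field on $\Omega_Y$ is minus the Lie derivative. Therefore
$$
-s\otimes(\alpha(\xi)\otimes m)=(\xi s)\otimes(1\otimes m)+s\otimes(1\otimes\xi m),
$$
which is the required identity.

The left side of the proposition is thus $Rp_*C(\mathcal W\boxtimes(\Omega_Y\otimes\mathcal M))$. Computing $Rp_*$ by the chosen cover of $Y$ gives the right side. $\square$

### 2.3. The regularity theorem

**2.3.1. Theorem.** *Assume that $P$ has finitely many orbits on $X$. Let $\mathcal W$ be a coherent weak $(\mathcal D_X,G)$-module, and let $\mathcal M'$ be a regular holonomic twisted $\mathcal D$-module on $G/P$. Then $\operatorname{Loc}_{\mathcal W}(R\Gamma(G/P,\mathcal M'))$ is regular holonomic.*

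*Proof.* The bundle $\Omega_Y$ is attached to a character of $T$. Hence $\mathcal M=\Omega_Y^{-1}\otimes\mathcal M'$ is a $\mathcal D_\lambda$-module for some $\lambda$, and $\pi^*\mathcal M\cong\pi^*\mathcal M'$.

Put $\mathcal N=\mathcal K\otimes_{\mathcal O}q^*\mathcal M$. By 2.2.1, its inverse image on $X\times\tilde Y$ is a derived tensor product of two regular holonomic complexes, so it is regular holonomic. Since $\pi$ has Zariski local sections, $\mathcal N$ is holonomic, and by 2.1.1 it is regular. So is $p_+\mathcal N$, and the theorem follows from 2.2.2. $\square$

We can now answer Li's question.

**2.3.2. Theorem.** *Let $X$ be a smooth spherical $G$-variety, $K$ a spherical subgroup of $G$, and $\mathcal W$ a coherent weak $(\mathcal D_X,G)$-module. For every Harish-Chandra module $V$ and every $i$, the $\mathcal D_X$-module $L_i^{\mathcal W}(V)$ is $K$-equivariant and regular holonomic.*

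*The same holds if $V$ is an equivariant complex whose cohomology is bounded and consists of Harish-Chandra modules.*

*Proof.* Equivariance was proved in 1.2.1. For regularity, truncation reduces us to a single module. This module has a finite filtration by $(\mathfrak g,K)$-submodules such that $\mathcal Z$ acts by scalars on each subquotient. By the long exact sequences, we may assume that $V$ has an infinitesimal character.

Take $P=B$, and choose a dominant parameter $\lambda$ for this infinitesimal character. By [BB1], the module
$$
\mathcal M'=\mathcal D_\lambda\otimes_{\mathcal U}V
$$
satisfies $R\Gamma(G/B,\mathcal M')=V$. This holds for singular dominant $\lambda$ as well. The module $\mathcal M'$ is coherent, and it is $K$-equivariant by 1.2.1. Since $K$ has finitely many orbits on $G/B$, it is regular holonomic by 2.1.2.

Finally, $B$ has finitely many orbits on $X$, so 2.3.1 applies. $\square$

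**Remark.** The monodromic setting of [L2] is included. Let $\tilde X\to X$ be a $G$-equivariant torsor for a torus $S$, and let $\chi\in\mathfrak s^*$. Then $\tilde X$ is spherical for $G\times S$, and $K\times\{1\}$ is a spherical subgroup of this group. The localization of $V\otimes\mathbb C_\chi$ on $\tilde X$ is the inverse image of the corresponding twisted localization of $V$ on $X$.

### 2.4. Necessity of the assumptions

**2.4.1. Proposition.**

(i) *Let $X$ be a smooth irreducible $G$-variety. If $L_0^X(V)$ is holonomic for all Harish-Chandra $(\mathfrak g,B)$-modules $V$, then $X$ is spherical.*

(ii) *Let $K$ be an algebraic subgroup of $G$. If $L_0^{G/B}(V)$ is holonomic for all Harish-Chandra $(\mathfrak g,K)$-modules $V$, then $K$ is spherical.*

*Proof.* Let a group $A$ act on a smooth irreducible variety $Z$, with generic orbits of dimension $r$. On a dense open set, $\alpha(\mathfrak a)$ spans an integrable subbundle of the tangent bundle, of rank $r$. There the characteristic variety of $\mathcal D_Z/\mathcal D_Z\alpha(\mathfrak a)$ is the annihilator of this subbundle, which has dimension $2\dim Z-r$. So this module can be holonomic only if $A$ has an open orbit.

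For (i), take $V=\mathcal U/\mathcal U\mathfrak b$. Its localization is $\mathcal D_X/\mathcal D_X\alpha(\mathfrak b)$.

For (ii), put $\mathcal Z_+=\mathcal Z\cap\mathfrak g\mathcal U$ and take $V=\mathcal U/(\mathcal U\mathfrak k+\mathcal U\mathcal Z_+)$. Since $\mathcal Z_+$ maps to zero in $\mathcal D_{G/B}$, the localization is $\mathcal D_{G/B}/\mathcal D_{G/B}\alpha(\mathfrak k)$. $\square$

## 3. Characteristic cycles and homology

In this section $X$ is a smooth spherical variety, $K$ is a spherical subgroup, $\mathcal E$ is an equivariant vector bundle on $X$, and $V$ is a Harish-Chandra module. We put
$$
n=\dim X,\qquad g=\dim G,\qquad s=\dim G/B .
$$
Since $B$ has an open orbit on $X$, we have $n\le\dim B=g-s$.

### 3.1. The moment map

Let $\mu:T^*X\to\mathfrak g^*$ be the moment map, and let $\mathfrak N\subset\mathfrak g^*$ be the nilpotent cone. The following estimate is known; we recall the argument, which is a version of the one in [AGM].

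**3.1.1. Lemma.** *We have $\dim(\mathfrak N\cap\mathfrak k^\perp)\le s$ and $\dim\mu^{-1}(\mathfrak N\cap\mathfrak k^\perp)\le n$.*

*Proof.* Consider the variety of pairs $(\eta,\mathfrak b')$, where $\mathfrak b'$ is a Borel subalgebra and $\eta\in T^*X$ satisfies $\mu(\eta)\in\mathfrak b'^\perp$. Its fiber over $\mathfrak b'$ is the union of the conormal bundles of finitely many orbits. So this variety has dimension $n+s$.

If $\mu(\eta)$ lies in a nilpotent orbit $O$, the fiber over $\eta$ is a Springer fiber, of dimension $s-\frac12\dim O$ [CG, §3.3]. Therefore
$$
\dim\mu^{-1}(O)\le n+\tfrac12\dim O .
$$
By equivariance, the fibers of $\mu$ over $O$ have dimension at most $n-\frac12\dim O$.

The displayed inequality also applies to $G/K$, whose cotangent bundle is $G\times_K\mathfrak k^\perp$. There it gives $\dim(O\cap\mathfrak k^\perp)\le\frac12\dim O$. Both claims follow, since there are finitely many nilpotent orbits. $\square$

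Choose a $K$-stable good filtration of $V$. The support $\operatorname{AV}(V)$ of $\operatorname{gr}V$ is a cone in $\mathfrak N\cap\mathfrak k^\perp$. In particular, its dimension $\operatorname{Dim}V$ is at most $s$. For an irreducible component $C$ of $\operatorname{AV}(V)$, we denote by $m_C(V)$ the multiplicity of $\operatorname{gr}V$ along $C$.

Suppose that $n=g-s$ and $\dim C=s$. Every component of $\mu^{-1}(C)$ has dimension at least $2n+s-g=n$, and hence exactly $n$. The pullback cycle $\mu^*[C]$ is therefore defined by a proper intersection. Every component of $\mu^{-1}(C)$ occurs in it with positive multiplicity.

### 3.2. The total characteristic cycle

We write $\operatorname{CC}$ for the characteristic cycle of a holonomic module, and put
$$
\operatorname{CC}(\operatorname{Loc}_{\mathcal E}V)=\sum_i(-1)^i\operatorname{CC}(L_i^{\mathcal E}(V)).
$$

**3.2.1. Theorem.** *The characteristic variety of each $L_i^{\mathcal E}(V)$ is contained in $\mu^{-1}(\operatorname{AV}(V))$. If $\dim X<\dim B$ or $\operatorname{Dim}V<s$, then $\operatorname{CC}(\operatorname{Loc}_{\mathcal E}V)=0$. Otherwise*
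$$
\operatorname{CC}(\operatorname{Loc}_{\mathcal E}V)=\operatorname{rank}\mathcal E\cdot\sum_{\dim C=s}m_C(V)\,\mu^*[C].
$$

*Proof.* Lift a finite graded free resolution of $\operatorname{gr}V$ over $S(\mathfrak g)$ to a filtered free resolution $F_\bullet$ of $V$. Then $\operatorname{Loc}_{\mathcal E}(V)$ is represented by $\mathcal D_{\mathcal E}\otimes_{\mathcal U}F_\bullet$, which is a bounded complex with a good filtration.

By 1.1.1, the right action of $\xi\in\mathfrak g$ on $\operatorname{gr}\mathcal D_{\mathcal E}$ is multiplication by the function $\mu^*\xi$. Hence the associated graded complex has homology
$$
\mathcal E\otimes\operatorname{Tor}_i^{S(\mathfrak g)}(\mathcal O_{T^*X},\operatorname{gr}V).
$$
These sheaves are supported in $\mu^{-1}(\operatorname{AV}(V))$.

The spectral sequence of the filtered complex consists of coherent $\mathcal O_{T^*X}$-modules. By the Artin–Rees lemma it reaches its limit $\operatorname{gr}L_i^{\mathcal E}(V)$ after finitely many steps. This proves the first claim.

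Let $\Lambda\subset T^*X$ be irreducible of dimension $n$. By 3.1.1, all terms of the spectral sequence have finite length at the generic point of $\Lambda$. The alternating sum of these lengths is the same on every page. So the coefficient of $\Lambda$ in $\operatorname{CC}(\operatorname{Loc}_{\mathcal E}V)$ is $\operatorname{rank}\mathcal E\cdot\chi_\Lambda(\operatorname{gr}V)$, where
$$
\chi_\Lambda(\mathcal F)=\sum_i(-1)^i\operatorname{length}_\Lambda\operatorname{Tor}_i^{S(\mathfrak g)}(\mathcal O_{T^*X},\mathcal F).
$$

The function $\chi_\Lambda$ is additive on coherent sheaves supported in $\mathfrak N\cap\mathfrak k^\perp$. It is therefore enough to compute it for $\mathcal F=\mathcal O_C$, with $C$ irreducible. We may assume $\Lambda\subset\mu^{-1}(C)$, since otherwise the value is zero.

Embed $\Lambda$ in $T^*X\times\mathfrak g^*$ by the graph of $\mu$. The local ring at its generic point is regular of dimension $n+g$. In its spectrum, the graph has dimension $n$, and $T^*X\times C$ has dimension $n+\dim C$. The number $\chi_\Lambda(\mathcal O_C)$ is their intersection multiplicity in the sense of Serre.

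By [S, Chapter V], this multiplicity is zero if $\dim C<g-n$. If $\dim C=g-n$, it is the coefficient of $\Lambda$ in $\mu^*[C]$. Since $\dim C\le s\le g-n$, the theorem follows. $\square$

### 3.3. A vanishing theorem

We denote by $\operatorname{pd}V$ the projective dimension of $V$ over $\mathcal U$.

**3.3.1. Theorem.** *We have $L_i^{\mathcal E}(V)=0$ for $i>\operatorname{pd}V-\dim X$.*

*Proof.* Put $r=\operatorname{pd}V$. Using a resolution of length $r$ by finitely generated projective modules, we represent $\operatorname{Loc}_{\mathcal E}(V)$ by a complex of coherent, locally projective $\mathcal D_X$-modules in degrees $[-r,0]$.

The duality functor $\mathbb D$ is $R\mathcal Hom_{\mathcal D_X}(-,\mathcal D_X)[n]$, followed by a change of sides. So $\mathbb D\operatorname{Loc}_{\mathcal E}(V)$ has no cohomology in degrees above $r-n$.

By 2.3.2 our complex is holonomic, and $\mathbb D$ is exact on holonomic modules [HTT, §2.6]. Thus
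$$
H^i(\mathbb D\operatorname{Loc}_{\mathcal E}V)=\mathbb DL_i^{\mathcal E}(V),
$$
and the claim follows. $\square$

The bound is attained. Let $X=G/H$ with $H$ unimodular, and let $V=\mathbb C$, so that $\operatorname{pd}V=g$. The modules $L_i^X(\mathbb C)$ are coherent and $G$-equivariant, hence they are vector bundles. By 1.3.1 their fibers are $H_i(\mathfrak h,\mathbb C)$, which is nonzero for $i=\dim H=g-n$.

**3.3.2. Corollary.** *Suppose that $\operatorname{gr}V$ is Cohen–Macaulay of dimension $s$ for some good filtration. Then $L_i^{\mathcal E}(V)=0$ for $i>\dim B-\dim X$.*

*If moreover $\dim X=\dim B$ and $\mathcal E\neq0$, then $\operatorname{Loc}_{\mathcal E}(V)$ is a single regular holonomic module. Its characteristic variety is exactly $\mu^{-1}(\operatorname{AV}(V))$, and its characteristic cycle is given by 3.2.1.*

*Proof.* We have $\operatorname{pd}V\le\operatorname{pd}_{S(\mathfrak g)}\operatorname{gr}V=g-s$, so the first claim follows from 3.3.1. All components of $\operatorname{AV}(V)$ have dimension $s$. The remaining claims now follow from 3.2.1 and the positivity of $\mu^*[C]$. $\square$

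### 3.4. Lie algebra homology

Let $H$ be a spherical subgroup, and let $F$ be a finite-dimensional algebraic $H$-module. Take $X=G/H$ and $\mathcal E=G\times_HF$, and let $x$ be the base point. We consider the Euler characteristic
$$
\chi(\mathfrak h,F\otimes V)=\sum_i(-1)^i\dim H_i(\mathfrak h,F\otimes V).
$$

Note that $\dim H\ge s$, with equality exactly when $\dim X=\dim B$. In the case of equality, write
$$
\mu^*[C]=\sum_S a_{C,S}\,[T^*_SX],
$$
where $S$ runs over irreducible closed subvarieties of $X$ and $T_S^*X$ is the conormal variety. This is possible because $\mu^{-1}(C)$ is a conic Lagrangian whenever $C$ is an $s$-dimensional component of an associated variety: by 3.2.1 it is a union of components of characteristic varieties of holonomic modules. Let $\operatorname{Eu}_S$ be the local Euler obstruction of $S$, extended by zero to $X$.

**3.4.1. Theorem.**

(i) *The dual of $H_i(\mathfrak h,F\otimes V)$ is the $i$-th cohomology of the stalk at $x$ of the holomorphic solution complex of $\operatorname{Loc}_{\mathcal E}(V)$.*

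(ii) *If $\operatorname{Dim}V<\dim H$, then $\chi(\mathfrak h,F\otimes V)=0$. Otherwise $\operatorname{Dim}V=\dim H=s$, and*
$$
\chi(\mathfrak h,F\otimes V)=\dim F\sum_{\dim C=s}m_C(V)\sum_S(-1)^{\operatorname{codim}S}a_{C,S}\operatorname{Eu}_S(x).
$$

(iii) *In the second case of (ii), if $(H,F)$ is replaced by a generic conjugate, then*
$$
\chi(\mathfrak h,F\otimes V)=\dim F\sum_{\dim C=s}m_C(V)\deg C .
$$

*Proof.* The complex of formal solutions of a coherent complex at $x$ is dual to its derived fiber at $x$. For a regular holonomic complex, the formal and the convergent solution complexes agree [HTT, §7.3]. So (i) follows from 1.3.1 and 2.3.2.

Kashiwara's local index theorem [HTT, 4.6.7] says that a holonomic complex with characteristic cycle $\sum m_S[T_S^*X]$ has solution complex with local Euler characteristic $\sum(-1)^{\operatorname{codim}S}m_S\operatorname{Eu}_S(x)$. Together with (i) and 3.2.1, this gives (ii).

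Conjugating $(H,F)$ amounts to moving $x$. At a generic point only $S=X$ contributes, so it remains to show that $a_{C,X}=\deg C$.

The map $\mu$ identifies $T_x^*X$ with a linear subspace of codimension $s$ in $\mathfrak g^*$. Since $\mu^{-1}(C)$ is conic of dimension $n$, for generic $x$ this subspace meets the cone $C$ only at the origin. Thus $a_{C,X}$ is the multiplicity of $C$ at the origin with respect to a linear system of parameters. This multiplicity is $\deg C$. $\square$

In particular, the Euler characteristic depends on $V$ only through its associated cycle, and on $F$ only through its dimension. The sum in (iii) is the Bernstein degree of $V$.

**3.4.2. Example.** Let $G=SL_2$ act on $X=\mathbb C^2$. This variety is not homogeneous, and the stabilizers on its open orbit are unipotent. Let $K$ be the upper triangular unipotent group, and let $V$ be any Verma module for the upper triangular Borel subalgebra $\mathfrak b$. Then $\operatorname{gr}V=\mathcal O_{\mathfrak b^\perp}$, so 3.3.2 shows that the localization is a single regular holonomic module.

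Let $(u,v)$ be the coordinates on $X$, and $(\xi,\eta)$ the dual coordinates. The scheme $\mu^{-1}(\mathfrak b^\perp)$ is given by
$$
v\xi=0,\qquad u\xi-v\eta=0 .
$$
Its components are the zero section, the conormal bundle of the line $\ell=\{v=0\}$, and the cotangent space at the origin. Along the second component we can solve $\xi=v\eta/u$, which leaves the equation $v^2=0$. The other two components are generically reduced. Hence
$$
\operatorname{CC}(L_0^X(V))=[T^*_XX]+2[T^*_\ell X]+[T^*_0X].
$$

By 3.4.1, the Euler characteristic is $1$ off $\ell$, and $1-2=-1$ on $\ell\setminus\{0\}$. This agrees with a direct calculation. Off $\ell$, the module $V$ is free of rank one over the enveloping algebra of the stabilizer. On $\ell\setminus\{0\}$ the stabilizer is $K$, and a generator of $\mathfrak k$ acts on $V$ with index one.

## References

[AGM] A. Aizenbud, D. Gourevitch, A. Minchenko, *Holonomicity of relative characters and applications to multiplicity bounds for spherical pairs*, Selecta Math. 22 (2016).

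[BB1] A. Beilinson, J. Bernstein, *Localisation de $\mathfrak g$-modules*, C. R. Acad. Sci. Paris 292 (1981).

[BB2] A. Beilinson, J. Bernstein, *A proof of Jantzen conjectures*, Adv. Soviet Math. 16, Part 1 (1993).

[BL] J. Bernstein, V. Lunts, *Localization for derived categories of $(\mathfrak g,K)$-modules*, J. Amer. Math. Soc. 8 (1995).

[Br] M. Brion, *Quelques propriétés des espaces homogènes sphériques*, Manuscripta Math. 55 (1986).

[CG] N. Chriss, V. Ginzburg, *Representation theory and complex geometry*, Birkhäuser, 1997.

[DV] M. Duflo, M. Vergne, *Sur le foncteur de Zuckerman*, C. R. Acad. Sci. Paris 304 (1987).

[G] V. Ginzburg, *Admissible modules on a symmetric space*, Astérisque 173–174 (1989).

[HTT] R. Hotta, K. Takeuchi, T. Tanisaki, *D-modules, perverse sheaves, and representation theory*, Birkhäuser, 2008.

[Ki] M. Kitagawa, *Family of $\mathscr D$-modules and representations with a boundedness property*, Represent. Theory 27 (2023).

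[L1] W.-W. Li, *On the regularity of D-modules generated by relative characters*, Transform. Groups 27 (2022).

[L2] W.-W. Li, *Higher localization and higher branching laws*, arXiv:2207.08994.

[P] P. Pandžić, *Equivariant analogues of Zuckerman functors*, arXiv preprint, January 2004.

[S] J.-P. Serre, *Local algebra*, Springer, 2000.

[Vi] E. B. Vinberg, *Complexity of actions of reductive groups*, Funct. Anal. Appl. 20 (1986).
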